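\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Img}{Im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{introsix}{\ref{main6} Theorem}
\newtheorem*{introseven}{\ref{main7} Theorem}
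\newtheorem*{introeight}{\ref{main8} Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Scrollar Syzygies of General Canonical Curves\\
of Genus $6$, $7$ and $8$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of von Bothmer's theorems \cite{vB} on the last linear syzygies of a general complex canonical curve $C\subset\PP^{g-1}$ of genus $g=6,7,8$.

A $k$th linear syzygy of $C$ is called scrollar if it involves only $k+2$ independent linear forms. Such syzygies come from pencils on $C$, by the simplest case of a construction of Green and Lazarsfeld \cite{GL}. They are the subject of the following refinement of Green's conjecture.

\begin{conj*}[Geometric Syzygy Conjecture]
Every linear syzygy of a general canonical curve is a sum of scrollar syzygies.
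\end{conj*}

For quadrics this goes back to \cite{AM} and \cite{Gr}. The last syzygies in genus $6$, $7$ and $8$ were treated in \cite{vB}. Kemeny proved the conjecture for the last syzygies in even genus \cite{K1}, building on \cite{Vo} and \cite{vBK3}, and then for all linear syzygies when $g\ge8$ \cite{K2}. These general results rest on the syzygies of K3 surfaces. In genus $7$ we know of no earlier proof of the theorem below other than that of \cite{vB}.

As in \cite{vB}, we begin with Mukai's theorem, which presents $C$ as a section of a homogeneous variety $M_g$, and with Schreyer's Betti numbers. From there \cite{vB} identifies the scheme $Z$ of last scrollar syzygies with a Brill--Noether locus, and uses this to recognize $Z$ as a degeneracy locus. Its degree is found by the Porteous formula, which in genus $7$ requires the cohomology ring of the spinor variety. Its span is found from the Eagon--Northcott and Lascoux resolutions.

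Two observations make all these steps unnecessary. First, the syzygies of $M_g$ have one-line formulas from which every rank can be read off, so a dimension count determines $Z$. Second, $Z$ is swept out by a family of lines, and the base of this family is simply the zero locus of a section of a vector bundle. We work on the base, where the Koszul complex suffices. In genus $6$ and $8$ the required vanishing comes from line bundles on projective space and Serre duality. In genus $7$ a single application of Bott's theorem gives irreducibility, nondegeneracy, linear normality and the degree together. We obtain the three theorems of \cite{vB} in full:

\begin{introsix}
For a general canonical curve of genus $6$, the scheme $Z$ consists of five pairwise disjoint lines, and these span the space $\PP^4$ of first syzygies.
\end{introsix}

\begin{introseven}
For a general canonical curve of genus $7$, the scheme $Z$ is a smooth irreducible ruled surface of degree $84$. It lies on a spinor variety in the space $\PP^{15}$ of first syzygies, spans this space, and is linearly normal.
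\end{introseven}

\begin{introeight}
For a general canonical curve of genus $8$, the scheme $Z$ consists of fourteen conics in pairwise disjoint planes. They lie on a $2$-uple embedded $\PP^5$ in the space $\PP^{20}$ of second syzygies, and they span $\PP^{20}$.
\end{introeight}

Section \ref{background} contains the definitions and the dimension count. Section \ref{tools} supplies the cohomological tools. The last three sections take up the three genera, each time passing from $M_g$ to the curve.

\section{Background on Syzygies}\label{background}

\subsection{Syzygies of Low Rank}

We write $\PP(V)$ for the space of one-dimensional subspaces of $V$, and $\Gr(r,V)$ for that of $r$-dimensional subspaces.

Let $X\subset\PP(E^*)$ be a nondegenerate variety, so that $E$ is the space of linear forms. The linear strand of its minimal free resolution is given by
\begin{align*}
V_0&=(I_X)_2,\\
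V_1&=\ker(V_0\otimes E\to\Sym^3E),\\
V_k&=\ker(V_{k-1}\otimes E\to V_{k-2}\otimes\Sym^2E)\qquad(k\ge2).
\end{align*}
For $k\ge1$, a $k$th syzygy $s\in V_k$ is thus a linear function on $E^*$ with values in $V_{k-1}$.

\begin{defn}
We denote by $\lin{s}\subset E$ the span of the components of this function, and put $\rank s=\dim\lin{s}$.

For a general canonical curve of genus $g=6,7,8$ let $k=1,1,2$, respectively. The \emph{scheme of last scrollar syzygies} is
\[
Z=\{[s]\in\PP(V_k):\rank s\le k+2\}.
\]
As in \cite{vB}, it carries the reduced structure. We shall see that the rank equals $k+2$ at all its points.
\end{defn}

\subsection{Linear Sections}

From now on $E$, $V_i$, $\lin{s}$ and $\rank s$ refer to one of the Mukai varieties
\[
M_6=\Gr(2,5)\subset\PP^9,\qquad
M_7=\Sigma\subset\PP^{15},\qquad
M_8=\Gr(2,6)\subset\PP^{14},
\]
where $\Sigma$ is the spinor tenfold.

\begin{thm}[Mukai \cite{M1,M2}]
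Let $U\subset E$ be a general subspace of codimension $g$. The linear forms in $U$, together with a general quadric if $g=6$, cut out a smooth canonical curve $C$ of genus $g$ on $M_g$. These curves dominate the moduli space.
\end{thm}

We may therefore impose any dense open condition on $U$. The varieties $M_g$ are arithmetically Cohen--Macaulay \cite{Ra}. Hence reducing the minimal resolution of $M_g$ modulo $U$ gives that of the linear section. For $g=6$ one then tensors with the Koszul complex of the quadric, which changes the linear strand only by adding this quadric to $V_0$. So $V_k$ is also the space of $k$th syzygies of $C$, and the rank of $s$ as a syzygy of $C$ is
\begin{equation}\label{rank}
\rank_Cs=\dim\lin{s}-\dim(\lin{s}\cap U).
\end{equation}
The Betti numbers of general canonical curves of genus at most $8$, computed by Schreyer \cite{Sch}, now give the following dimensions for $M_g$:
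\begin{equation}\label{betti}
\begin{array}{c|ccc}
g&\dim V_0&\dim V_1&\dim V_2\\ \hline
6&5&5&0\\
7&10&16&0\\
8&15&35&21
\end{array}
\end{equation}

Syzygies of large rank cannot become scrollar on $C$:

\begin{lem}\label{count}
Let $B\subset\PP(V_k)$ be a locally closed set of syzygies of rank at least $r$, and let $n<\min(r,g)$. If $\dim B<(r-n)(g-n)$, then for general $U$ we have $\rank_Cs>n$ for all $[s]\in B$.
\end{lem}

\begin{proof}
Write $U$ as the kernel of a general $\pi\in\Hom(E,\CC^g)$. For fixed $[s]\in B$, the maps whose restriction to $\lin{s}$ has rank at most $n$ form a subvariety of codimension at least $(r-n)(g-n)$. The union of these subvarieties over $B$ is therefore not dense.
\end{proof}

\section{Cohomological Tools}\label{tools}

\subsection{Koszul Complexes}

\begin{lem}\label{koszul}
Let $\cN$ and $\cF$ be vector bundles on a smooth projective variety $Y$. Let $F$ be the zero scheme of a section of $\cN$, and suppose that $F$ is empty or has codimension $\rank\cN$. The restriction map $H^0(Y,\cF)\to H^0(F,\cF|_F)$ is
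\begin{itemize}
\item injective if $H^{i-1}(\Lambda^i\cN^*\otimes\cF)=0$ for all $i\ge1$;
\item surjective if $H^{i}(\Lambda^i\cN^*\otimes\cF)=0$ for all $i\ge1$.
\end{itemize}
Moreover $\chi(\cO_F)=\sum_i(-1)^i\chi(\Lambda^i\cN^*)$.
\end{lem}

\begin{proof}
The Koszul complex $\Lambda^\bullet\cN^*$ resolves $\cO_F$. Tensor it with $\cF$ and split it into short exact sequences.
\end{proof}

The next statement serves for both genus $6$ and genus $8$. It is essentially known: see \cite[Prop.~7]{Vo} and \cite[\S11]{vBK3} for the corresponding statement on K3 surfaces, and \cite{AFPRW} for this use of the Koszul complex on a Grassmannian.

\begin{prop}\label{lines}
Let $\dim V=n\ge5$, and let $U\subset\Lambda^2V$ be a general subspace of codimension $2n-4$. Let $P_1,\dots,P_d$ be the points of $\PP(U)\cap\Gr(2,V)$, so that $d=\deg\Gr(2,V)$.
\begin{enumerate}
\item[(a)] The lines $\PP(P_j)\subset\PP(V)$ are pairwise disjoint. For $v\neq0$, the space $(v\wedge V)\cap U$ has dimension one if $[v]$ lies on one of them, and is zero otherwise.
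\item[(b)] No hypersurface of degree $n-4$ contains all these lines.
\end{enumerate}
\end{prop}

\begin{proof}
The Grassmannian $G=\Gr(2,V)$ has dimension $2n-4$, so $\PP(U)\cap G$ is finite and reduced. The planes containing $v$ form the linear space $\PP(v\wedge V)\cong\PP^{n-2}$ in $G$. Its intersection with $\PP(U)$ is linear and finite, hence at most a point. This proves (a).

Let $\cP$ be the tautological subbundle on $G$, and put $\cF=\Sym^{n-4}\cP^*$. The cohomology of $\cF(-i)$ is that of the line bundle $\cO_{\PP(V)}(n-4)\otimes\cO_G(-i)$ on the flag variety $\PP(\cP)$. The fibers of $\PP(\cP)\to\PP(V)$ are the spaces $\PP^{n-2}$ above, and the line bundle has degree $-i$ on them. Thus $\cF(-i)$ has no cohomology for $1\le i\le n-2$, while $\cF$ has only $H^0(\cF)=\Sym^{n-4}V^*$.

Since $K_G=\cO(-n)$ and $\cF^*=\cF(4-n)$, Serre duality exchanges $\cF(-i)$ and $\cF(-(2n-4-i))$. So $\cF(-i)$ has no cohomology for $0<i<2n-4$, and only $H^{2n-4}$ for $i=2n-4$. By Lemma \ref{koszul} with $\cN=\cO(1)^{\oplus(2n-4)}$, the map $\Sym^{n-4}V^*\to\bigoplus_j\Sym^{n-4}P_j^*$ is injective.
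\end{proof}

\subsection{Bott's Theorem}

We need this only for $\Spin(10)$. Weights are written in the usual orthonormal basis $L_1,\dots,L_5$. The positive roots are $L_a\pm L_b$ with $a<b$, and their half sum is $\rho=(4,3,2,1,0)$.

\begin{thm}[Bott \cite{Bo}]\label{bott}
Let $P\subset\Spin(10)$ be a parabolic subgroup containing the negative Borel subgroup. Let $\cE$ be the homogeneous bundle on $\Spin(10)/P$ whose fiber at the base point is the irreducible $P$-module of highest weight $\lambda$.

If $(\lambda+\rho,\alpha)=0$ for some root $\alpha$, then $\cE$ has no cohomology. Otherwise its only cohomology is $H^j(\cE)$, where $j$ is the number of positive roots with $(\lambda+\rho,\alpha)<0$. This group is irreducible of highest weight $\mu-\rho$, where $\mu$ is the dominant Weyl conjugate of $\lambda+\rho$.
\end{thm}

\section{Genus 6}

\subsection{Syzygies of $M_6$}

Let $\dim V=5$ and $E=\Lambda^2V$, and fix an isomorphism $\Lambda^5V^*\cong\CC$. Points of $E^*$ are $2$-forms $A$, and $M_6$ is defined by $A\wedge A=0$. We identify $V^*$ with $V_0$ by sending $\xi$ to the quadric $A\mapsto\xi\wedge A\wedge A$. The syzygies are the familiar Pfaffian relations:

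\begin{prop}\label{syz6}
There is an isomorphism $V\cong V_1$ under which $\lin{v}=v\wedge V$.
\end{prop}

\begin{proof}
Contracting $A\wedge A\wedge A=0$ with $v$ gives $A(v,\cdot)\wedge A\wedge A=0$. Hence $A\mapsto A(v,\cdot)$ is a first syzygy. Its components span $v\wedge V$. The resulting map $V\to V_1$ is injective, and so bijective by \eqref{betti}.
\end{proof}

\subsection{General Canonical Curves of Genus $6$}

\begin{thm}\label{main6}
For a general canonical curve of genus $6$, the scheme $Z$ consists of five pairwise disjoint lines, and these span the space $\PP^4$ of first syzygies.
\end{thm}

\begin{proof}
By \eqref{rank} and Proposition \ref{syz6}, $\rank_Cv=4-\dim((v\wedge V)\cap U)$. Since $U$ has codimension $6$, Proposition \ref{lines} applies with $n=5$. By part (a), $Z$ is the disjoint union of $\deg\Gr(2,5)=5$ lines. By part (b), it lies in no hyperplane.
\end{proof}

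\section{Genus 7}

\subsection{Syzygies of $M_7$}

Let $V$ be a $10$-dimensional quadratic space with hyperbolic basis $e_1,\dots,e_5$, $f_1,\dots,f_5$, where $e_a$ has weight $L_a$. The half-spin representations $S^+$ and $S^-$ are the even and odd parts of the exterior algebra on $e_1,\dots,e_5$. In Clifford multiplication $V\otimes S^\pm\to S^\mp$, the $e_a$ act by exterior product and the $f_a$ by contraction. We use the following standard facts \cite{Ch}, \cite[\S1]{M2}.

\begin{itemize}
\item For $0\neq s\in S^+$ the space $\Ann(s)=\{v\in V:vs=0\}$ is isotropic. If it has dimension $5$, then $s$ is called \emph{pure}. The pure spinors form one orbit of $\Spin(10)$ in $\PP(S^+)$, the spinor tenfold $\Sigma$.
\item There is an invariant perfect pairing $\beta\colon S^-\times S^+\to\CC$, and $\beta(vx,y)$ is symmetric in $x,y\in S^+$. The quadrics $q_v(x)=\beta(vx,x)$, $v\in V$, form the $10$-dimensional space of quadrics containing $\Sigma$.
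\end{itemize}

Thus $E=S^-$ and $V_0=V$. The first syzygies come from the classical Fierz identity, whose proof we include.

\begin{prop}\label{syz7}
There is an isomorphism $S^+\cong V_1$ under which $\lin{s}=Vs$.
\end{prop}

\begin{proof}
Choose an orthonormal basis $(u_i)$ of $V$ and put $\gamma(x,y)=\sum_i\beta(u_ix,y)u_i$. We claim that $\gamma(z,z)z=0$ for all $z\in S^+$.

If $x$ is pure, then $\gamma(x,x)=0$ and $\gamma(x,y)\in\Ann(x)^\perp=\Ann(x)$. So for a sum $z=x+y$ of two pure spinors,
\[
\gamma(z,z)z=2\gamma(x,y)(x+y)=0.
\]
Such sums are dense. Indeed, the tangent space to the cone over $\Sigma$ at $1$ contains $\Lambda^0\oplus\Lambda^2$, and that at $e_1\wedge\dots\wedge e_4$ contains $\Lambda^4$, so the addition map has surjective differential there. This proves the claim.

For any $s\in S^+$ we now have
\[
\sum_iq_{u_i}(z)\,\beta(u_is,z)=\beta(\gamma(z,z)s,z)=\beta(\gamma(z,z)z,s)=0.
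\]
Hence $\sum_iq_{u_i}\otimes u_is$ is a first syzygy. Its components span $Vs$, which is nonzero for $s\ne0$. By \eqref{betti} these are all the first syzygies.
\end{proof}

In particular $\PP(V_1)=\PP(S^+)$ contains a copy of $\Sigma$. This is the spinor variety in Theorem \ref{main7}.

Let $Y$ be the $15$-dimensional homogeneous variety of isotropic $3$-spaces $R\subset V$, and put
\[
S_R^\pm=\{s\in S^\pm:Rs=0\}.
\]
At the base point $R_0=\lin{f_1,f_2,f_3}$ we have
\begin{equation}\label{fibers}
S^+_{R_0}=\lin{1,\ e_4\wedge e_5},\qquad S^-_{R_0}=\lin{e_4,\ e_5}.
\end{equation}
The spaces $S_R^\pm$ therefore form rank $2$ subbundles $\cS^\pm\subset S^\pm\otimes\cO_Y$. They give the well-known families of lines on the two spinor varieties; see \cite[\S3]{Ku}. We need only the following.

\begin{lem}\label{pure}
\begin{enumerate}
\item[(a)] Every nonzero $s\in S_R^+$ is pure. Consequently the syzygies in $\Sigma$ have rank $5$, and all others have rank at least $8$.
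\item[(b)] For pure $s$, the map $R\mapsto S_R^-$ is an isomorphism from $\Gr(3,\Ann(s))$ to $\Gr(2,Vs)$.
\end{enumerate}
\end{lem}

\begin{proof}
Vectors in $R^\perp$ anticommute with those in $R$. So multiplication by $s\in S_R^+$ maps the $7$-dimensional space $R^\perp$ to the $2$-dimensional space $S_R^-$. The kernel is isotropic, hence of dimension exactly $5$. Thus $s$ is pure and $S_R^-=R^\perp s$. A spinor that is not pure therefore has $\dim\Ann(s)\le2$, and (a) follows from $Vs\cong V/\Ann(s)$.

For pure $s$ we have $Vs\cong V/\Ann(s)\cong\Ann(s)^*$. Under this isomorphism $R^\perp s$ is the space of functionals vanishing on $R$, which gives (b).
\end{proof}

\subsection{General Canonical Curves of Genus $7$}

Here $U$ is the kernel of a general map $S^-\to\CC^7$. Put $\cA=(\cS^-)^*$ and $\cB=(\cS^+)^*$, and let
\[
F=\{R\in Y:S_R^-\subset U\}
\]
be the zero scheme of the induced section of $\cN=\cA^{\oplus7}$. The space $\Hom(S^-,\CC^7)$ generates this bundle of rank $14$. By Bertini's theorem $F$ is a smooth curve, possibly empty or disconnected at this stage.

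\begin{prop}\label{ruled}
The projection $\PP(\cS^+|_F)\to\PP(S^+)$ is an isomorphism onto $Z$, and $Z\subset\Sigma$.
\end{prop}

\begin{proof}
We apply Lemma \ref{count} twice, with the ranks from Lemma \ref{pure}(a). Since $15<(8-3)(7-3)$, we have $Z\subset\Sigma$. Since $10<(5-2)(7-2)$, we have $\rank_Cs\ge3$ on $\Sigma$. By \eqref{rank}, every pure $s$ therefore satisfies $\dim(Vs\cap U)\le2$, with equality exactly when $[s]\in Z$.

The projection $\PP(\cS^+)\to\Sigma$ is equivariant, hence smooth, with fiber $\Gr(3,\Ann(s))$ over $[s]$. Lemma \ref{pure}(b) identifies this fiber with $\Gr(2,Vs)$, and $\cS^-$ with its tautological subbundle. The scheme-theoretic fiber of $\PP(\cS^+|_F)$ over $[s]$ is thus $\Gr(2,Vs\cap U)$. This is one reduced point if $[s]\in Z$, and empty otherwise. A proper morphism with such fibers is a closed embedding. As its source is reduced, its image is $Z$.
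\end{proof}

It remains to compute with the Koszul complex of $F$. By \eqref{fibers}, the bundles $\cA$ and $\cB$ are irreducible with highest weights
\[
\tfrac12(1,1,1,1,-1)\quad\text{and}\quad\tfrac12(1,1,1,1,1).
\]
Both have as determinant the Pl\"ucker bundle $\cO(1)$, of weight $(1,1,1,0,0)$. The semisimple part of the Levi subgroup has type $\mathrm{SL}_3\times\mathrm{SL}_2\times\mathrm{SL}_2$, and $\cA$ and $\cB$ come from the standard representations of the two \emph{different} factors $\mathrm{SL}_2$. So every bundle $\Sym^l\cA\otimes\cB$ is irreducible. This is what keeps the computation short.

Decomposing the $\mathrm{GL}_2$-character $(1+x)^7(1+y)^7$ gives
\begin{equation}\label{cauchy}
\Lambda^i\cN^*=\bigoplus_{\substack{p+q=i\\ 7\ge p\ge q\ge0}}\cE_{p,q}^{\oplus n_{p,q}},
\end{equation}
where
\[
\cE_{p,q}=(\Sym^{p-q}\cA)(-p),\qquad
n_{p,q}=\binom7p\binom7q-\binom7{p+1}\binom7{q-1}.
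\]

\begin{lem}\label{vanishing}
Let $7\ge p\ge q\ge0$ and $p>0$. The bundles $\cE_{p,q}\otimes\cB$ have no cohomology, except for $H^{15}(\cE_{7,7}\otimes\cB)$. The nonzero groups $H^j(\cE_{p,q})$ are the following, listed with the multiplicities from \eqref{cauchy}:
\[
\begin{array}{c|cccc}
(p,q)&(7,1)&(6,6)&(7,6)&(7,7)\\ \hline
j&9&15&15&15\\
h^j(\cE_{p,q})&1&1&16&120\\
n_{p,q}&7&28&7&1
\end{array}
\]
\end{lem}

\begin{proof}
For $m\in\{0,1\}$ the highest weight $\lambda$ of $\cE_{p,q}\otimes\cB^{\otimes m}$ satisfies
\[
\lambda+\rho=\Bigl(c+1,\ c,\ c-1,\ \frac{m+p-q}2+1,\ \frac{m-p+q}2\Bigr),
\qquad c=3+\frac{m-p-q}2.
\]
It is positive on the five positive roots of the Levi subgroup. The other fifteen positive roots form five triples, in which the indices $a,b$ range over $\{1,2,3\}$. On each triple the values are $t-1,t,t+1$, with $t$ as follows:
\[
\begin{array}{c|ccccc}
&L_a-L_4&L_a+L_5&L_a-L_5&L_a+L_4&L_a+L_b\\ \hline
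t&2-p&3+m-p&3-q&4+m-q&6+m-p-q
\end{array}
\]
By Theorem \ref{bott} there is no cohomology if
\[
1\le p\le4+m,\quad\text{or}\quad2\le q\le5+m,\quad\text{or}\quad5+m\le p+q\le7+m.
\]
In the remaining cases $p\ge5+m$, and either $q\le1$ or $q\ge6+m$.

If $q\le1$, then $p+q\ge8+m$, which forces $(p,q,m)=(7,1,0)$. Here three triples are negative, and $\lambda+\rho=(0,-1,-2,4,-3)$ is conjugate to $\rho$. So $h^9=1$.

If $q\ge6+m$, all five triples are negative and only $H^{15}$ occurs. For $m=1$ this means $(p,q)=(7,7)$. For $m=0$ the bundles are $\cO(-6)$, $\cA(-7)$ and $\cO(-7)$. The fifteen roots add up to $6(1,1,1,0,0)$, so $K_Y=\cO(-6)$. The three bundles are therefore Serre dual to $\cO$, $\cA$ and $\cO(1)$, whose spaces of sections are $\CC$, $(S^-)^*$ and $\Lambda^3V^*$.
\end{proof}

\begin{thm}\label{main7}
For a general canonical curve of genus $7$, the scheme $Z$ is a smooth irreducible ruled surface of degree $84$. It lies on a spinor variety in the space $\PP^{15}$ of first syzygies, spans this space, and is linearly normal.
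\end{thm}

\begin{proof}
All the cohomology in Lemma \ref{vanishing} lies in degrees greater than $p+q$. By \eqref{cauchy} and Lemma \ref{koszul}, restriction to $F$ gives isomorphisms
\[
\CC=H^0(\cO_Y)\cong H^0(\cO_F),\qquad (S^+)^*=H^0(\cB)\cong H^0(\cB|_F).
\]
The first says that $F$ is nonempty and connected. So by Proposition \ref{ruled}, $Z\cong\PP(\cS^+|_F)$ is a smooth irreducible ruled surface on $\Sigma$. The second is the restriction map $H^0(\cO_{\PP^{15}}(1))\to H^0(\cO_Z(1))$. Hence $Z$ spans $\PP^{15}$ and is linearly normal.

The table in Lemma \ref{vanishing} also gives
\[
\chi(\cO_F)=1-7-28+7\cdot16-120=-42.
\]
By adjunction $K_F=\cO(-6+7)|_F=\det\cB|_F$. Therefore
\[
\deg Z=\deg\cB|_F=\deg K_F=-2\chi(\cO_F)=84.\qedhere
\]
\end{proof}

\begin{rem}
The curve $F$, of genus $43$, parametrizes the lines on the Fano threefold of pure spinors in $\PP(U)$. Iliev and Markushevich identified this curve with $W^1_5(C)$; see \cite[Prop.~4.1]{BF}. We have not used this.

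The map $\PP(\cS^+)\to\Sigma$ is a Grassmann bundle of the kind from which Lascoux \cite{La} constructs the resolution used in \cite{vB}. The saving here comes from its second projection, to $Y$, from which the equations of $\PP(\cS^+|_F)$ are pulled back.
\end{rem}

\section{Genus 8}

\subsection{Syzygies of $M_8$}

Let $V=\CC^6$ and $E=\Lambda^2V$. We regard $2$-forms $A\in E^*$ as skew matrices, and elements $s\in\Sym^2V$ as symmetric matrices with image $\Img s\subset V$. We identify $\Lambda^2V^*$ with $V_0$ by sending $\xi$ to the quadric $A\mapsto\xi\wedge A\wedge A\in\Lambda^6V^*\cong\CC$. The following is an explicit form of the linear strand known from \cite{JPW}.

\begin{prop}\label{syz8}
There is an isomorphism $\Sym^2V\cong V_2$ under which $\lin{s}=(\Img s)\wedge V$.
\end{prop}

\begin{proof}
A matrix $N$ acts as a derivation on $\Lambda^\bullet V^*$. It acts on $2$-forms by $A\mapsto N^tA+AN$, and on $6$-forms by its trace. Hence
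\[
3\,(N^tA+AN)\wedge A\wedge A=\tr(N)\,A\wedge A\wedge A.
\]
For traceless $N$ the function $A\mapsto N^tA+AN$ is therefore a first syzygy. Since $\mathfrak{sl}(V)$ acts faithfully on $2$-forms and has dimension $35$, \eqref{betti} gives $V_1\cong\mathfrak{sl}(V)$.

For symmetric $s$ we have
\[
\tr(sA)=0,\qquad (sA)^tA+A(sA)=-AsA+AsA=0.
\]
So $A\mapsto sA$ is a second syzygy. The entries of $sA$ span $(\Img s)\wedge V$. The resulting map $\Sym^2V\to V_2$ is injective, and both spaces have dimension $21$.
\end{proof}

\subsection{General Canonical Curves of Genus $8$}

\begin{thm}\label{main8}
For a general canonical curve of genus $8$, the scheme $Z$ consists of fourteen conics in pairwise disjoint planes. They lie on a $2$-uple embedded $\PP^5$ in the space $\PP^{20}$ of second syzygies, and they span $\PP^{20}$.
\end{thm}

\begin{proof}
We use Proposition \ref{syz8}. If the matrix $s$ is invertible, then $\lin{s}=E$ and $\rank_Cs=8$. The singular matrices with $\dim\Img s\ge2$ form a $19$-dimensional subset of $\PP^{20}$ on which $\dim\lin{s}\ge9$. As $19<(9-4)(8-4)$, Lemma \ref{count} shows that this subset misses $Z$. Hence $Z$ lies on the Veronese variety $\{[v^2]\}\cong\PP^5$.

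There \eqref{rank} reads $\rank_Cv^2=5-\dim((v\wedge V)\cap U)$. Since $U$ has codimension $8$, Proposition \ref{lines} applies with $n=6$. By part (a), $Z$ is the Veronese image of $\deg\Gr(2,6)=14$ disjoint lines $\PP(P_j)$. These images are conics in the pairwise disjoint planes $\PP(\Sym^2P_j)$. A hyperplane containing $Z$ would give a quadric in $\PP^5$ containing all fourteen lines, which part (b) excludes.
\end{proof}

\end{document}
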